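\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={14cm,21cm}]{geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title{\bf\large A SHORT PROOF OF THE\\ THREE-PARAMETER BINOMIAL APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the total variation and local bounds
of \v Cekanavi\v cius, Pek\"oz, R\"ollin and Shwartz for approximating a sum of
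independent Bernoulli variables by a shifted binomial distribution. Replacing
the Stein equation by an inequality valid on all the integers makes tail
estimates unnecessary, and the tail term disappears from the bounds. An example
with two summands shows that the original statement needs a correction when the
variance is small, and we supply one.
\end{abstract}

\section{Introduction}

A shift gives the binomial distribution a third parameter, so that skewness can
be fitted along with mean and variance. The price is that the fitted
distribution usually has a smaller support than the one being approximated. In
Stein's method the mass outside this support is normally estimated separately.
The purpose of this paper is to show that this step can be left out, and that
the proof and the result both become simpler.

We first fix some notation. Let $W=X_1+\dots+X_m$ be a sum of independent
Bernoulli variables with means $p_i$. We write $q_i=1-p_i$, and likewise
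$q=1-p$ and $q^*=1-p^*$. Put
\[
 w_i=p_iq_i,\qquad \sigma^2=\sum_i w_i,\qquad \lambda_j=\sum_i p_i^j,\qquad
 v=\sum_i(p_i\wedge q_i).
\]
We assume that $\sigma^2>0$, and note that $\sigma^2\le v\le2\sigma^2$. For
integer-valued $Y$, let
\[
 \dtv(W,Y)=\sup_{A\subset\IZ}|\IP(W\in A)-\IP(Y\in A)|,
\]
and let $\dloc(W,Y)$ be the same supremum over one-point sets. Throughout,
$Y-s$ has the distribution $\Bi(n,p)$, where $n\ge1$ and $s$ are integers and
$0<p\le1$. Let
\[
 \kappa=\frac{1-p^{n+1}-q^{n+1}}{(n+1)pq},\qquad
 K=\frac{1-p^{n+1}-q^{n+1}}{\sigma^2},
\]
with $\kappa$ given its limiting value $1$ at $p=1$.

For $n=m$, $s=0$ and $p=\lambda_1/m$, \citet{Ehm} proved that
$\dtv(W,Y)\le\kappa\sum_i(p_i-p)^2$. Analytic refinements are due to
\citet{Roos} and \citet{Zach}. Both $n$ and $p$ are fitted in
\citet[Section~9.2]{BHJ} and \citet{CV}, while \citet{Rollin} fits $n$ and $s$
with $p=1/2$. For a survey, see \citet{TT}.

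\citet{CPRS}, referred to below as CPRS, fit all three parameters. The real
values that match three moments are
\[
 p^*=\frac1{\sigma^2}\sum_i w_ip_i,\qquad n^*=\frac{\sigma^2}{p^*q^*},\qquad
 s^*=\lambda_1-n^*p^*,
\]
and these are rounded so as to preserve the mean:
\begin{equation}\label{par}
 n=\lfloor n^*\rfloor,\qquad s=\lfloor s^*\rfloor,\qquad p=(\lambda_1-s)/n.
\end{equation}
Whenever \eqref{par} is used, it is understood that $n\ge1$ and $p\le1$, since
$Y$ is otherwise undefined. The spread of the $p_i$ is measured by
\[
 \theta=\sum_i w_i(p_i-p^*)^2
 =\frac1{\sigma^2}\sum_{i<j}w_iw_j(p_i-p_j)^2
 =\lambda_3-\lambda_4-\frac{(\lambda_2-\lambda_3)^2}{\sigma^2}.
\]
Theorem~2.1 of CPRS states that, for the choice \eqref{par},
\begin{equation}\label{old}
 \dtv(W,Y)\le K(4A_1+2A_2)+\eta,\qquad \dloc(W,Y)\le K(8A_3+4A_4)+\eta,
\end{equation}
where, with braces denoting fractional parts,
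\begin{gather*}
 A_1=\frac{\theta}{1\vee(v/2-1)},\qquad
 A_2=\frac{\lambda_1}{n}\bigl(\{n^*\}+\{s^*\}\bigr)+\{s^*\},\\
 A_3=\frac{\theta}{(1\vee(v/3-2))^{3/2}},\qquad
 A_4=\frac{A_2}{(1\vee(v-1))^{1/2}},\\
 \eta=\Bigl(s\max_{i\le s}p_i\Bigr)\wedge e^{-\sigma^2/4}
  +\Bigl((m-n-s)\max_{i>n+s}p_i\Bigr)\wedge e^{1-\sigma^2/4}.
\end{gather*}

Theirs is the only proof we know of. It passes from the binomial Stein operator
to two auxiliary operators with non-integer parameters and estimates the two
remainders. It then splits the sum into blocks in order to apply smoothness
bounds of \citet{BX} and \citet{BC}. Finally, it bounds each tail of $W$ in two
ways, which produces $\eta$.

Our proof also uses Stein's method, but none of these steps. The new point is
that an upper bound on $\IP(W\in A)-\IP(Y\in A)$ requires only a Stein
\emph{inequality}. The usual solution, continued linearly beyond the binomial
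support, satisfies this inequality everywhere and with the same constant
$\kappa$. We therefore work with one operator and no tails, and Bessel's
inequality provides all the smoothness needed. The Stein and smoothness bounds,
which CPRS take in large part from the literature, are proved here in full.

Several ingredients are not new. The pairing of indices in
Lemma~\ref{identity} is the one used in Lemma~3.1 of CPRS. The first half of the
proof of Lemma~\ref{stein} recovers the bound of \citet{Ehm}, by a monotonicity
argument going back to \citet{BE}. Solutions have been extended beyond the
support before: \citet[Section~2]{ER} keep the equation and use a pure death
operator there. Lemma~\ref{smooth} combines the extraction of fair coins, as in
\citet{McD}, with a binomial estimate that \citet{Roos} obtained from Krawtchouk
polynomials.

Section~2 states the results and Section~3 proves them. Section~4 gives an
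example in which \eqref{old}, as printed, is false.

\section{Main results}

The basic bound holds for every shifted binomial distribution with the right
mean. Its three terms measure the misfit of the variance, the misfit of the
skewness and the spread of the $p_i$. Let
\[
 \beta=\frac{2}{(1\vee(v-1))^{1/2}}.
\]

\begin{theorem}\label{main}
If $np+s=\lambda_1$, then
\[
 \dtv(W,Y)\le\kappa\varepsilon\qquad\text{and}\qquad
 \dloc(W,Y)\le\kappa\beta\varepsilon,
\]
where $\varepsilon=|\sigma^2-npq|+\beta\sigma^2|p-p^*|+\beta^2\theta$.
\end{theorem}

Substituting the rounded parameters gives the theorem of CPRS.

\begin{corollary}\label{cor}
Let $n$, $p$ and $s$ be given by \eqref{par}. Both bounds in \eqref{old} hold
\begin{itemize}
\item[\rm(i)] in all cases, with $\eta$ omitted and $K$ replaced by $\kappa$;
\item[\rm(ii)] with $\eta$ omitted and $K$ unchanged, if $\sigma^2\ge4$ or
 $\sigma^2\le(n+1)pq$;
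\item[\rm(iii)] in all cases, with $\eta$ replaced by $e^{1-\sigma^2/4}$ and
 $K$ unchanged.
\end{itemize}
\end{corollary}

The condition $\sigma^2\le(n+1)pq$ holds whenever $p\le1/2$, because
$n^*<n+1$ and $p^*\le p$. CPRS use it tacitly, in the form $\kappa<K$, in the
proof of their Lemma~3.2. Thus (ii) strengthens \eqref{old} wherever the
original argument applies, and also whenever $\sigma^2\ge4$. In the remaining
range $(n+1)pq<\sigma^2<4$ we do not prove \eqref{old} as printed, because it
can fail there. Parts (i) and (iii) are two ways to repair it.

There are also simplified bounds, which improve on Corollary~2.2 of CPRS.

\begin{corollary}\label{simple}
For the parameters \eqref{par},
\[
 \dtv(W,Y)\le\frac{9}{\sigma^2}\qquad\text{and}\qquad
 \dloc(W,Y)\le\frac{26}{\sigma^2v^{1/2}}.
\]
\end{corollary}

\section{Proof of the main results}

Write $\D f(k)=f(k+1)-f(k)$ and $\|f\|=\sup_{k\in\IZ}|f(k)|$. The Stein
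operator of $\Bi(n,p)$ is
\begin{equation}\label{op}
\begin{split}
 \cB f(k)&=p(n-k)f(k+1)-qkf(k)\\
 &=npq\,\D f(k)-(k-np)\bigl(f(k)+p\D f(k)\bigr),
\end{split}
\end{equation}
and we use this formula for every $k\in\IZ$. The first lemma computes
$\IE\cB f(W-s)$, the second chooses $f$, and the third bounds the differences
that appear. Let $W_i=W-X_i$ and $W_{ij}=W-X_i-X_j$ for $i\ne j$.

\begin{lemma}\label{identity}
Suppose that $np+s=\lambda_1$. For $f:\IZ\to\IR$ and $g(k)=f(k-s)$,
\begin{align*}
 \IE\cB f(W-s)
 &=(npq-\sigma^2)\,\IE\D g(W)+(p^*-p)\sum_i w_i\,\IE\D^2g(W_i)\\
 &\qquad-\frac1{\sigma^2}\sum_{i<j}w_iw_j(p_i-p_j)^2\,\IE\D^3g(W_{ij}).
\end{align*}
\end{lemma}

\begin{proof}
For any $h$, conditioning on $X_i$ gives
\[
 \IE[(X_i-p_i)h(W)]=w_i\,\IE\D h(W_i),\qquad
 \IE h(W)=\IE h(W_i)+p_i\,\IE\D h(W_i).
\]
Since $W-s-np=\sum_i(X_i-p_i)$, these identities and \eqref{op} yield
\begin{align*}
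 \IE\cB f(W-s)&=npq\,\IE\D g(W)-\sum_i w_i\,\IE(\D g+p\D^2g)(W_i)\\
 &=(npq-\sigma^2)\,\IE\D g(W)+\sum_i w_i(p_i-p)\,\IE\D^2g(W_i).
\end{align*}
Insert $p_i-p=(p^*-p)+\sigma^{-2}\sum_jw_j(p_i-p_j)$, and combine the terms
$(i,j)$ and $(j,i)$ using
$\IE\D^2g(W_i)-\IE\D^2g(W_j)=(p_j-p_i)\,\IE\D^3g(W_{ij})$.
\end{proof}

\begin{lemma}\label{stein}
Let $Z\sim\Bi(n,p)$ with $0<p<1$. For every $A\subset\IZ$ there is a function
$f$ with $\|\D f\|\le\kappa$ such that
\begin{equation}\label{ineq}
 \cB f(k)\ge I[k\in A]-\IP(Z\in A)\qquad\text{for all }k\in\IZ.
\end{equation}
If $A$ or its complement is a single point, there is also a function $f$ with
$\|f\|\le\kappa$ that satisfies \eqref{ineq}.
\end{lemma}

\begin{proof}
\emph{On the support.} Let $\mu_k=\IP(Z=k)$ and
$\tau_k=p(n-k)\mu_k=q(k+1)\mu_{k+1}$, so that
\begin{equation}\label{tel}
 \mu_k\cB f(k)=\tau_kf(k+1)-\tau_{k-1}f(k).
\end{equation}
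For $0\le j\le n$, let $f_j$ vanish outside $\{1,\dots,n\}$ and satisfy
\[
 \tau_kf_j(k+1)=\mu_j\bigl(I[j\le k]-\IP(Z\le k)\bigr);
\]
both sides are zero unless $0\le k<n$. Let $f_A$ be the sum of the $f_j$ with
$j\in A$. Then $f_{A^c}=-f_A$, and by \eqref{tel}, $f_A$ satisfies \eqref{ineq}
with equality for $0\le k\le n$.

Summing \eqref{tel} with $f=1$ gives
$\tau_k=\IE[(np-Z)I[Z\le k]]=\IE[(Z-np)I[Z>k]]$. Hence
\[
 f_j(k+1)=\begin{cases}
 -\mu_j\big/\IE[np-Z\mid Z\le k], & 0\le k<j,\\[2pt]
 \phantom{-}\mu_j\big/\IE[Z-np\mid Z>k], & j\le k<n.
 \end{cases}
\]
Both denominators are positive. As $k$ grows, the first decreases and the
second increases. So $f_j$ descends from $0$, jumps up once, and descends back
to $0$. The jump is
\begin{equation}\label{jump}
\begin{split}
 \D f_j(j)&=\sum_{i=0}^{j-1}\frac{\mu_i}{qj}+\sum_{i=j+1}^n\frac{\mu_i}{p(n-j)}
 \le\sum_{i=0}^{j-1}\frac{\mu_i}{q(i+1)}+\sum_{i=j+1}^n\frac{\mu_i}{p(n+1-i)}\\
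 &=\frac1{(n+1)pq}\sum_{i=1}^n\binom{n+1}{i}p^iq^{n+1-i}=\kappa.
\end{split}
\end{equation}
Thus $\|f_j\|\le\kappa$. Also $\D f_A\le\kappa$, because different $f_j$ jump
up at different points. The same is true of $f_{A^c}=-f_A$, so
$\|\D f_A\|\le\kappa$. In particular, $|f_A(1)|\le\kappa$ and
$|f_A(n)|\le\kappa$.

\emph{Off the support.} The case $j=0$ of \eqref{jump} reads
$\kappa\ge(1-q^n)/(np)$. Since $(1-q^n)(np+q)=np+q\,\IP(Z\ge2)$ and $\kappa$ is
symmetric in $p$ and $q$,
\begin{equation}\label{edge}
 \kappa(np+q)\ge1\qquad\text{and}\qquad\kappa(nq+p)\ge1.
\end{equation}
Take $f=f_A$ on $\{1,\dots,n\}$. No other values of $f$ enter
$\cB f(0),\dots,\cB f(n)$, so we are free to set $\D f(k)=-\kappa$ for $k\le0$
and for $k\ge n$. Then $f(0)\ge0\ge f(n+1)$, and the first line of \eqref{op}
gives
\begin{align*}
 \cB f(k)&\ge npf(0)+q\kappa=\cB f(0)+\kappa(np+q)&&\text{for }k<0,\\
 \cB f(k)&\ge p\kappa-nqf(n+1)=\cB f(n)+\kappa(nq+p)&&\text{for }k>n.
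\end{align*}
By \eqref{edge}, both right-hand sides are at least $1-\IP(Z\in A)$. This proves
the first claim.

For the second claim we have $\|f_A\|\le\kappa$, and we set instead
$f(k)=\kappa$ for $k\le0$ and $f(k)=-\kappa$ for $k>n$. Then
$\cB f(k)=\kappa|k-np|\ge1$ for $k<0$ and for $k>n$, again by \eqref{edge}.
\end{proof}

\begin{lemma}\label{smooth}
If $S$ is one of $W$, $W_i$ and $W_{ij}$, and $h$ is bounded, then
$|\IE\D^kh(S)|\le\beta^k\|h\|$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
If $v\le2$, then $\beta=2$ and the claim is trivial, so let $v>2$.
Independently for each $l$, generate $X_l$ by tossing a fair coin with
probability $2(p_l\wedge q_l)$, and by setting $X_l=I[p_l>1/2]$ otherwise. The
number $N$ of coins used in $S$ is a sum of independent indicators, and
$\IE N\ge2(v-1)$.

Condition on which summands are coins, and write $\IE'$ for the conditional
expectation. Then $S=c+\xi_1+\dots+\xi_N$, with $c$ constant and the $\xi_l$
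independent and uniform on $\{0,1\}$. Take $k$ more coins. For every
$k$-element set $J\subset\{1,\dots,N+k\}$,
\[
 \IE'\Bigl[h(c+\xi_1+\dots+\xi_{N+k})\prod_{l\in J}(2\xi_l-1)\Bigr]
 =2^{-k}\,\IE'\D^kh(S).
\]
The products are orthonormal, so Bessel's inequality gives
$(\IE'\D^kh(S))^2\le4^k\|h\|^2\binom{N+k}{k}^{-1}$. Moreover,
\[
 \IE\binom{N+k}{k}^{-1}=\int_0^1kt^{k-1}\,\IE(1-t)^N\,dt
 \le\int_0^\infty kt^{k-1}e^{-2(v-1)t}\,dt=\frac{k!}{2^k(v-1)^k}.
\]
The claim follows from Jensen's inequality, as $k!\le2^k$ for $k\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $p<1$; the case $p=1$ follows by continuity, on lowering
one $p_i$ slightly with $n$ and $s$ fixed. For $f$ as in Lemma~\ref{stein},
\[
 \IP(W-s\in A)-\IP(Y-s\in A)\le\IE\cB f(W-s).
\]
Expand the right-hand side by Lemma~\ref{identity}. By Lemma~\ref{smooth} with
$h=\D g$ it is at most $\varepsilon\|\D f\|$, and with $h=g$ it is at most
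$\beta\varepsilon\|f\|$. Applying this to $A$ and to $A^c$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the Cauchy--Schwarz inequality,
$\sigma^4\le\lambda_1\sum_ip_iq_i^2=\lambda_1\sigma^2q^*$. Hence
$s^*=\lambda_1-\sigma^2/q^*\ge0$, and so $p\le\lambda_1/n$. Put $x=\{n^*\}$,
$y=\{s^*\}$ and $r=n(p-p^*)=p^*x+y$. From $\sigma^2=q^*(np-y)$ we get
\[
 \sigma^2-npq=pr-q^*y,\qquad 0\le\sigma^2(p-p^*)\le q^*pr.
\]
Since $\beta\le2$, $(1+2q^*)p^*\le1+q^*$ and $pq^*\le1$, it follows that
\begin{equation}\label{round}
\begin{split}
 \varepsilon-\beta^2\theta&\le(1+2q^*)p(p^*x+y)+q^*y\\
 &\le(1+q^*)\bigl(p(x+y)+y\bigr)\le(1+q^*)A_2.
\end{split}
\end{equation}
Directly from the definitions, $\beta^2\theta\le4A_1$, $\beta^3\theta\le8A_3$
and $\beta A_2=2A_4$. Theorem~\ref{main} now gives (i). It also gives (ii) when
$\sigma^2\le(n+1)pq$, since then $\kappa\le K$.

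Suppose next that $\sigma^2\ge4$. As $nq=n^*q^*-x-y$, we have
$npq\ge p^*nq\ge\sigma^2-2p^*\ge\frac12(1+q^*)\sigma^2$, and therefore
\begin{equation}\label{ratio}
 (1+q^*)\kappa\le2K.
\end{equation}
Also $v\ge4$, so $v-1$ is at least twice each of $1\vee(v/2-1)$ and
$1\vee(v/3-2)$. Thus $\beta^2\theta\le2A_1$ and $\beta^3\theta\le4A_3$. Together
with \eqref{round} and \eqref{ratio}, this completes the proof of (ii). Part
(iii) follows from (ii), because $e^{1-\sigma^2/4}>1$ when $\sigma^2<4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
Both bounds exceed $1$ if $\sigma^2<4$. Otherwise
$\theta\le\sigma^2/4\le v/4$ gives $\beta^2\theta\le4/3$, so
$\varepsilon\le3(1+q^*)+4/3$ by \eqref{round}. Hence
$\kappa\varepsilon\le9/\sigma^2$ by \eqref{ratio}. Finally,
$\beta\le(8/v)^{1/2}$.
\end{proof}

\section{Numerical results}

The following example shows that \eqref{old} needs a correction in the range
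$(n+1)pq<\sigma^2<4$. Take $m=2$, $p_1=3/4$ and $p_2=1/4$. Then
\[
 \lambda_1=1,\qquad\sigma^2=\tfrac38,\qquad p^*=\tfrac12,\qquad
 n^*=\tfrac32,\qquad s^*=\tfrac14,
\]
so that $n=1$, $s=0$ and $p=1$. Here $K=0$ and $\eta=1/4$, and both bounds in
\eqref{old} equal $1/4$. But $Y=1$ almost surely, so both distances equal
$\IP(W\ne1)=3/8$.

The failure does not depend on $Y$ being degenerate. With $p_2=0.249$ instead,
we have $n=1$, $s=0$ and $p=0.999$, and both distances equal
$2p_1p_2=0.3735$. On the other hand, $K<0.006$, $A_1=A_3<0.03$, $A_2=A_4<1$ and
$\eta=0.249$, so both bounds in \eqref{old} are below $0.28$.

In both examples $\kappa=1$, which is far larger than $K$. The first term of
the total variation bound in Theorem~\ref{main},
$\kappa|\sigma^2-npq|=2p_1p_2$, equals the true distance.

\end{document}
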